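# An elementary proof of the Bowers–Ruffoni theorem on infinite circle packings with cone points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowers and Ruffoni showed that a bounded-degree triangulation of a punctured surface is realized by a circle packing in a hyperbolic metric with prescribed cone angles less than $\pi$ at the punctures. The metric is a limit of finitely packed metrics. We give a short proof using only elementary hyperbolic geometry and surface topology. The main observation is that, along a subsequence, the approximating metrics are *isometric* to one another outside finitely many triangles. The proof needs no bound on degrees and allows all angles less than $2\pi$.

## 1. Introduction

### Setting

Let $\bar S$ be a closed connected oriented surface, let $P=\{p_1,\dots,p_n\}\subset\bar S$, and let $S=\bar S\setminus P$. Fix $\Theta=(\theta_1,\dots,\theta_n)\in[0,2\pi)^n$ with

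$$A:=\sum_{i=1}^n(2\pi-\theta_i)-2\pi\chi(\bar S)>0. \tag{1}$$

A *$\Theta$-metric* is a hyperbolic metric on $S$ with a cone point of angle $\theta_i$ at each $p_i$. Angle $0$ means a cusp. By Gauss–Bonnet, every $\Theta$-metric has area $A$.

Triangulations of $S$ and $\bar S$ are simplicial. A *label* assigns a radius $r(v)\in(0,\infty]$ to each vertex. Given a label, replace each face by the hyperbolic triangle joining the centres of three mutually tangent circles with the given radii, where radius $\infty$ means a horocycle. Glue these triangles so that the points of tangency match. The sectors at $v$ then form a disc $B_v$. These discs have disjoint interiors, two of them touch exactly when their vertices are adjacent, and each face contains one triangular interstice.

Let $K$ be a triangulation of $S$, so that its vertices accumulate at the punctures. A finite-valued label on $K$ with all angle sums $2\pi$ gives a smooth, possibly incomplete, hyperbolic surface $N$. If $\iota:N\to(S,h)$ is an injective local isometry homotopic to the identity, the discs $\iota(B_v)$ form a *circle packing in the combinatorics of $K$*. The packing *fills* $S$ if $\iota$ is onto.

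For each $m\ge1$, choose disjoint closed discs $D_1^m,\dots,D_n^m\subset\bar S$ bounded by edge loops of $K$, such that $D_i^m$ contains $p_i$ and shrinks to $p_i$ as $m\to\infty$. Let $K_m$ be the part of $K$ outside their interiors. Coning each $\partial D_i^m$ to $p_i$ extends $K_m$ to a finite triangulation $\widehat K_m$ of $\bar S$.

By Proposition 3 below, $\widehat K_m$ has a unique label $r_m$ with angle sum $\theta_i$ at $p_i$ and $2\pi$ elsewhere. Let $h_m$ be the resulting $\Theta$-metric, which is defined up to isotopy, and let $B_v^m$ be its discs.

**Theorem 1.** *Let $K$ be any triangulation of $S$, and let $\Theta\in[0,2\pi)^n$ satisfy (1). After passing to a subsequence, there are a $\Theta$-metric $h$ and homeomorphisms $f_m:(S,h_m)\to(S,h)$, isotopic to the identity, with the following properties.*

1. *The map $f_m$ is $(1+o(1))$-bi-Lipschitz on all of $S$ and is an isometry near the punctures. In particular, $h_m$ converges to $h$.*
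2. *For each vertex $v$ of $K$, the discs $f_m(B_v^m)$ converge. Their limits form a circle packing of $(S,h)$ in the combinatorics of $K$.*

### Previous results

For smooth metrics on closed surfaces, existence and uniqueness of packings is the Koebe–Andreev–Thurston theorem [Th]. Bowers [B] treated prescribed angles at the vertices of a finite complex. Infinite packings in complete smooth metrics are due to Beardon and Stephenson [BS1], Schramm [Sc], and He and Schramm [HS1].

Theorem 1 for $K$ of bounded degree and $\Theta\in[0,\pi)^n$ is the main theorem of Bowers and Ruffoni [BR, Theorem 4.1], with the mode of convergence made explicit. I know of no other proof of their theorem. Later flow methods for infinite complexes [GHZ, ZZ] prescribe curvature at vertices rather than at ends.

### What is new

The main contribution is a simpler proof. The table shows what replaces each ingredient of [BR].

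| Task | In [BR] | Here |
|---|---|---|
| Inequalities needed for $h_m$ to exist | Conical uniformization [M, Tr], geodesics on cone surfaces [TWZ], and an extension of the straightening theorem [C] | Euler's formula |
| If one radius tends to $0$, all do | The ring lemma [RS], adapted to partial flowers at cone points | Three half-discs do not fit in a disc |
| Not all radii tend to $0$ | The collar lemma for cone surfaces [DP], with a separate case for the thrice-punctured sphere | The area is $A>0$ |
| The limit has angles $\Theta$ | An appeal to continuity of the metric in the label | The pigeonhole principle |

The last task needs care, because the radii converge only pointwise and every neighbourhood of a puncture contains infinitely many triangles. We forget the packing in a fixed disc about each puncture and retriangulate that disc with a bounded number of triangles (Lemma 4). This one device handles the last two rows.

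The proof occupies Sections 2–4 and quotes no theorem about circle packings. The removal of the degree bound and the range $\pi\le\theta_i<2\pi$ come at no extra cost and appear to be new. As in [BR], we do not claim that the limit is independent of the subsequence.

Section 5 is not needed for Theorem 1. It recovers two further assertions of [BR]: the packing fills parabolic ends, and the non-compact analogue of the Kojima–Mizushima–Tan conjecture fails.

Several ideas are borrowed. Section 2 combines the Perron method of [BS2, B] with an Euler count in the style of [Th]. Step 1 of Section 4 is an area version of the idea behind the ring lemma [RS]. Describing immersed planar polygons by their triangulations appears in [SV].

## 2. Finite triangulations

Consider the triangle determined by radii $a,b,c$. Let $\alpha$ be its angle at the first vertex and $\Delta$ its area. The half-angle formula and L'Huilier's formula read

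$$\sin^2\frac\alpha2=\frac1{(\cosh a+\sinh a\coth b)(\cosh a+\sinh a\coth c)},$$

$$\tan^2\frac\Delta4=\tanh\frac{a+b+c}2\,\tanh\frac a2\,\tanh\frac b2\,\tanh\frac c2 .$$

They extend by continuity to infinite radii, and they give three facts.

- **(T1)** The angle $\alpha$ is nondecreasing in $b$ and $c$, and $\sin(\alpha/2)\le e^{-a}$.
- **(T2)** The area $\Delta$ is strictly increasing in each radius.
- **(T3)** If $b\to0$, then $\Delta\to0$. If in addition $a$ stays away from $0$, then $\alpha\to0$.

Let $T$ be a triangulation of $\bar S$ whose vertex set $V$ contains $P$. Put $\phi(p_i)=\theta_i$, and put $\phi(v)=2\pi$ for all other vertices. For $Z\subset V$, let $E_Z$ and $F_Z$ be the numbers of edges and faces that have a vertex in $Z$.

**Lemma 2.** *If $Z\ne\emptyset$, then $\pi F_Z>\sum_{v\in Z}\phi(v)$.*

*Proof.* Euler's formula gives $F_V=2|V|-2\chi(\bar S)$, so $\pi F_V-\sum_{v\in V}\phi(v)=A>0$. This settles the case in which every face meets $Z$.

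Otherwise, the dual cells of the vertices in $Z$ form a proper compact subsurface of $\bar S$ with $|Z|$ faces, $E_Z$ edges and $F_Z$ vertices. Treating its components separately, we may assume that it is connected. It has boundary, so $|Z|-E_Z+F_Z\le1$.

The mod $2$ boundary of the faces of $T$ meeting $Z$ is a nonzero cycle in a simple graph. It therefore has at least three edges, and none of them meets $Z$. Counting the sides of these faces gives $3F_Z\ge2E_Z+3$. Hence

$$F_Z\ge2(E_Z-F_Z)+3\ge2|Z|+1 .$$

Since $\phi\le2\pi$, the lemma follows. ∎

**Proposition 3.** *There is a unique label on $T$ with angle sums $\phi$.*

*Proof.* We need only consider labels that are infinite exactly where $\phi=0$. Call such a label *large* if its angle sum at every vertex $v$ is at most $\phi(v)$. By (T1), large labels exist, and the minimum of two large labels is large. So their pointwise infimum $r$ is the limit of a decreasing sequence of large labels.

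Let $Z=\{v:r(v)=0\}$. By (T3), in each face meeting $Z$, the area and the angles at vertices outside $Z$ tend to $0$. The sum of its angles at vertices of $Z$ therefore tends to $\pi$. Thus $\pi F_Z\le\sum_{v\in Z}\phi(v)$, and Lemma 2 gives $Z=\emptyset$.

So $r$ is a label, and it is large by continuity. If its angle sum at some $v$ were less than $\phi(v)$, decreasing $r(v)$ slightly would keep it large, by continuity at $v$ and by (T1) elsewhere. This contradicts minimality, so $r$ has angle sums $\phi$.

Any other solution $r'$ is large, so $r'\ge r$. Both give total area $A$, so $r'=r$ by (T2). ∎

## 3. Caps

Fix $\theta\in[0,2\pi)$ and $k\ge3$. A *cap* is a closed oriented disc $D$ with a hyperbolic metric that has exactly one interior singularity $p$, of angle $\theta$. Its boundary consists of $k$ geodesic segments with vertices $v_j$, $j\in\mathbb Z/k$.

We use the upper half-plane model of $\mathbb H^2$. If $\theta>0$, fix $o\in\mathbb H^2$ and let $g$ be the rotation by $\theta$ about $o$. If $\theta=0$, let $o=\infty$ and $g(z)=z+1$.

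Develop the universal cover of $D\setminus\{p\}$ into $\mathbb H^2$ so that $p$ goes to $o$ and the holonomy is $g$. The successive boundary vertices go to points $x_j$, $j\in\mathbb Z$, with $x_{j+k}=gx_j$. We call $(x_j)$ a *developed boundary* of $D$. The developing map need not be injective.

**Lemma 4.** *Let $D$ be a cap with perimeter $\ell$ and developed boundary $(x_j)$.*

- *(a) The area of $D$ is at most $k\ell$.*
- *(b) Up to isometries preserving the numbering of the vertices, only finitely many caps have this developed boundary.*
- *(c) If $\theta=0$, then for some $j$ there is a loop based at $v_j$ that goes once around $p$ and has length at most $3/\operatorname{Im}x_j$.*

*Proof.* We first cut $D$ into $k$ triangles. Regard $p$ as a vertex. A *diagonal* is a simple geodesic arc between vertices whose interior avoids the boundary and $p$.

In $D$, or in any polygon cut from it, a shortest path between two vertices is simple and can bend only at vertices. It therefore consists of sides and diagonals. It cannot pass through a corner of angle less than $\pi$. (A shortest path from a cusp means a shortest path from a small horocycle, extended orthogonally into the cusp.)

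A shortest path from $p$ to $v_0$ begins with a diagonal $pv_s$, where $0\le s<k$. Cutting along it gives a simply connected polygon $Q$ with no interior singularity. Its $k+2$ vertices develop to $o,x_s,\dots,x_{s+k}$.

Every simply connected polygon without interior singularities can be cut into triangles by diagonals. Indeed, by Gauss–Bonnet its exterior angles sum to more than $2\pi$, so at least three of its corners have angle less than $\pi$.

- If it has only three vertices, then no shortest path bends. It thus develops injectively and is a hyperbolic triangle.
- If it has more, two of these corners are non-adjacent. Choose a vertex inside each of the two boundary arcs between them. A shortest path joining the chosen vertices avoids both corners, so it contains a diagonal. Cut along this diagonal and use induction on the number of vertices.

So $D$ is glued from $k$ triangles, each congruent to the triangle spanned by three of the points $o,x_s,\dots,x_{s+k}$.

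(a) Each triangle has a side joining two of $x_s,\dots,x_{s+k}$, and this side has length at most $\ell$. The area of a hyperbolic triangle is at most the length of any side $\sigma$. To see this, place the opposite vertex vertically above an interior point of $\sigma$. The triangle then lies in the region above $\sigma$, whose area is $\int_\sigma|dx|/y\le\operatorname{length}(\sigma)$.

(b) Given $(x_j)$, the cap is determined by $s$ and by a combinatorial triangulation of a $(k+2)$-gon.

(c) The triangles at $p$ develop to vertical half-strips of total width $1$. Let $x_j$ be the highest of their finite vertices, and let $y=\operatorname{Im}x_j$. Their bases are geodesic arcs of width at most $1$ with endpoints at height at most $y$, so they stay below height $y+1$. Go up from $x_j$ to height $y+1$, once around the horocycle, and back down. This loop has length $2\log(1+1/y)+1/(y+1)\le3/y$. ∎

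## 4. Proof of Theorem 1

Let $v$ be a vertex of $K$, of degree $d$. For large $m$ its star lies in $K_m$, and one of the angles at $v$ is at least $2\pi/d$. By (T1), $r_m(v)\le-\log\sin(\pi/d)$. After passing to a diagonal subsequence,

$$r_m(v)\longrightarrow r(v)\in[0,\infty)\qquad\text{for every vertex }v\text{ of }K .$$

Say that $v$ *vanishes* if $r(v)=0$.

Fix the finite *core* $L=K_1$ and the discs $D_i=D_i^1$. For large $m$, each $(D_i,h_m)$ is a cap whose number of boundary vertices does not depend on $m$.

### Step 1. If one vertex vanishes, then all do

Otherwise some vanishing vertex $v$ has a non-vanishing neighbour $w$. The angles at $w$ sum to $2\pi$, so by (T3) some face at $w$ has no vanishing vertex. Hence the link of $w$ contains at least two non-vanishing vertices.

Walk along this link from $v$ in both directions, stopping at the first non-vanishing vertices $u$ and $u'$. They are distinct. The discs $B_w^m,B_u^m,B_{u'}^m$ have disjoint interiors, and their radii exceed a fixed $\rho>0$. All three come within distance $o(1)$ of the point $v$, because the vertices passed on the way vanish.

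Let $\lambda(\varepsilon)$ be the area of the part of a hyperbolic disc of radius $\rho$ within distance $\varepsilon$ of a given boundary point. For fixed $\varepsilon>0$, the $\varepsilon$-ball about $v$ in $h_m$ has area at least $3\lambda(\varepsilon)-o(1)$.

On the other hand, shortest paths do not pass through cone points of angle less than $2\pi$. So this ball is covered by smooth geodesics from $v$ of length at most $\varepsilon$. Polar coordinates bound its area by $2\pi(\cosh\varepsilon-1)$. Therefore

$$3\lambda(\varepsilon)\le2\pi(\cosh\varepsilon-1).$$

As $\varepsilon\to0$, the left side is asymptotic to $\frac32\pi\varepsilon^2$ and the right side to $\pi\varepsilon^2$. This is a contradiction.

### Step 2. No vertex vanishes

If all vertices vanished, the area of $L$ and the perimeters of the caps would tend to $0$. By Lemma 4(a), the total area of $h_m$ would tend to $0$. But it equals $A>0$.

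So $r$ is a label on $K$. By continuity its angle sums are $2\pi$. Let $N$ be the smooth hyperbolic surface that it defines.

### Step 3. The metrics converge

Consider one cap $(D_i,h_m)$, with boundary vertices $v_j$ and developed boundary $(x_j^m)$. The holonomy $g$ does not depend on $m$. The perimeters are bounded, so the points $x_0^m,\dots,x_k^m=gx_0^m$ stay within bounded distance of one another. We claim that they can be kept in a compact subset of $\mathbb H^2$.

- If $\theta_i>0$, then $g$ is a nontrivial rotation. The bound on $d(x_0^m,gx_0^m)$ therefore bounds $d(x_0^m,o)$.
- If $\theta_i=0$, translate so that $\operatorname{Re}x_0^m=0$. The bound on $d(x_0^m,x_0^m+1)$ keeps the heights away from $0$. The loop in Lemma 4(c) is essential in $S$, since (1) implies $\chi(S)<0$. It must therefore leave the disc $B^m_{v_j}$. Thus $\operatorname{Im}x_j^m\le3/r_m(v_j)$ for some $j$, and by Step 2 the heights are bounded above.

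Pass to a subsequence along which $x_j^m\to x_j$ for all $j$ and all caps. Note that $x_{j+k}=gx_j$.

Now keep the metric $h_m$, but move each $v_j$ to the point of $B_{v_j}^m$ that develops to $x_j$. Redraw the edges at the moved vertices as geodesics. The vertices move by $o(1)$, while the finitely many faces involved converge to nondegenerate triangles. So for large $m$ the result is a geodesic triangulation isotopic to the original one. The faces of the adjusted core still converge to the corresponding faces of $N$.

The adjusted cap has developed boundary $(x_j)$, *which does not depend on $m$*. By Lemma 4(b), we may pass to a subsequence along which the adjusted caps at $p_i$ are all isometric to a single cap $D_i^*$, for each $i$.

Define $h$ by giving $L$ its metric from $N$ and giving $D_i$ the metric of $D_i^*$. Along $\partial L$ the side lengths match and the angles add up to $2\pi$, because this holds for the adjusted core and caps for every $m$. Thus $h$ is a $\Theta$-metric.

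When triangles converge to a compact nondegenerate triangle, they map onto it by $(1+o(1))$-bi-Lipschitz maps that are proportional to arclength on each side. For example, map one side proportionally, and then map proportionally the geodesics joining it to the opposite vertex. Define $f_m$ by these maps on the faces of the adjusted core, and by the isometries onto $D_i^*$ on the adjusted caps. The pieces agree along edges.

Up to the small isotopy above, $f_m$ preserves every simplex of $L$ and every cap. By Alexander's trick it is isotopic to the identity. This proves part 1.

### Step 4. The limit carries the packing

Maps of triangles of the same kind embed $K_m\subset N$ in $(S,h_m)$. Composing with $f_m$ gives embeddings $\iota_m:K_m\to(S,h)$. Their local bi-Lipschitz constants tend to $1$ uniformly on compact subsets of $N$, and on $L$ they converge to the identity.

Let $M$ be $(S,h)$ with its cone points, but not its cusps, added. Closed balls in $M$ are compact. By Arzelà–Ascoli, a subsequence of $\iota_m$ converges locally uniformly to a map $\iota:N\to M$.

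Let $x\in N$, and take $\varepsilon>0$ so that the closed $\varepsilon$-ball about $x$ is compact. Any path from $\iota_m(x)$ that leaves the image of this ball has length at least $\varepsilon-o(1)$. Paths inside the image pull back to $N$ with almost the same length. In the limit,

$$\min\{d_M(\iota x,\iota y),\varepsilon\}=\min\{d_N(x,y),\varepsilon\}\qquad\text{for all }y\in N .$$

So $\iota$ is injective and locally preserves distances. Every point of $N$ is interior to a shortest path and no cone point of $M$ is, so $\iota(N)\subset S$.

The map $\iota$ is the identity on $L$, and $S$ deformation retracts onto $L$. Hence $\iota$ is homotopic to the identity. The discs $\iota(B_v)=\lim f_m(B_v^m)$ therefore form a circle packing in the combinatorics of $K$. This proves part 2 and completes the proof of Theorem 1. ∎

## 5. Two complements

The end of $K$ at $p_i$ is *parabolic* if the edge paths from a fixed vertex that diverge to $p_i$ have infinite vertex extremal length. This means that for every $C$ there is a weight $\mu\ge0$ on the vertices, with $\sum\mu(v)^2\le1$, that gives each such path total weight at least $C$. The choice of the fixed vertex does not matter.

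**Proposition 5.** *If all ends of $K$ are parabolic, the packing of Theorem 1 fills $S$.*

*Proof.* We use the length–area argument of He and Schramm [HS2]. Since $\iota$ is injective and is the identity on $L$, it maps $D_i\setminus\{p_i\}$ into itself. The set $Y=D_i\setminus\iota(N)$ is the intersection of a nested sequence of closed discs bounded by loops $\iota(\partial D_i^m)$. So $Y$ is a continuum containing $p_i$.

Suppose that $Y\ne\{p_i\}$. Take a small convex smooth disc centred at a boundary point of $Y$ other than $p_i$. It contains a nontrivial subcontinuum of $Y$ and a nonempty open subset of $\iota(N)$. Choose a point $y$ in this open set from which the subcontinuum subtends a nontrivial interval $I$ of directions.

For each direction in $I$, follow the ray from $y$ until it first meets $Y$. Consecutive discs along this segment are tangent, so they give an edge path diverging to $p_i$. By adding at most one vertex, we can start all these paths at the same vertex of a face containing $y$.

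All but finitely many discs avoid a fixed neighbourhood of $y$. So the proportion of the segments that meet $\iota(B_v)$ is at most $c\,r(v)$, with $c$ independent of $v$. Also $\pi\sum r(v)^2\le A$, by comparing areas. For any weight with $\sum\mu(v)^2\le1$, the average weight of our paths is therefore at most

$$1+c\sum_v\mu(v)r(v)\le1+c\sqrt{A/\pi}.$$

So the end is not parabolic, a contradiction. ∎

A closed Riemann surface $X$ of genus at least $2$ is *Galois Belyĭ* if $X/\operatorname{Aut}X$ is a sphere and the quotient map has exactly three branch values. For $\theta<\pi$ the next statement is [BR, Theorem 5.4], and the symmetry argument is theirs.

**Corollary 6.** *Let $X$ be Galois Belyĭ. There are a finite nonempty set $P\subset X$ and a triangulation $K$ of $X\setminus P$ with the following property. For every $\theta\in[0,2\pi)$, the conformal class of $X$ contains a hyperbolic metric with angle $\theta$ at each point of $P$ that is filled by a circle packing in the combinatorics of $K$.*

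*Proof.* Let $P$ be the fibre over one branch value $q$. Inequality (1) holds because $\chi(X)<0$. Triangulate the sphere so that the three branch values are vertices with disjoint closed stars. Replace the open star of $q$ by a half-infinite cylinder made of identical triangulated rings. Lift the result to a triangulation $K$ of $X\setminus P$.

Give weight $1/j$ to the vertices of the $j$-th loop in each end, and weight $0$ to all others. This weight is square-summable and gives every divergent path infinite weight. So all ends are parabolic.

Form $\widehat K_m$ by coning off the $m$-th loops. By the uniqueness in Proposition 3, $r_m$ is invariant under $\operatorname{Aut}X$. So $h_m$ can be taken to be the lift of a piecewise hyperbolic metric on the sphere.

A sphere with three marked points has only one conformal structure up to isotopy fixing those points. Lifting such an isotopy shows that $h_m$ and $X\setminus P$ define the same point of Teichmüller space. The maps $f_m$ are $(1+o(1))$-quasiconformal and isotopic to the identity, so $h$ defines this point too. Proposition 5 shows that the packing fills. ∎
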